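# A short proof of McKay's rigidity theorem for the Cauchy–Riemann tableau

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay proved that a first-order system with Cauchy–Riemann tableau, for $q$ complex functions of $n\ge2$ complex variables, becomes the Cauchy–Riemann system after a change of coordinates, provided that $q\ge2$ or that the system is proper. We give a short proof which constructs the complex structure one tangent space at a time. The hard case $q=1$ is settled by a Bézout count with a single solution.

## 1. Introduction

Consider a system

$$\frac{\partial w^j}{\partial\bar z^\mu}=F^j_\mu\Big(z,w,\frac{\partial w}{\partial z}\Big),\qquad 1\le j\le q,\quad 1\le\mu\le n, \tag{1}$$

where $F$ is of class $C^4$ and need not be holomorphic. Geometrically, this is a family of real $2n$-planes tangent to a manifold. The system is *proper* if the planes at each point form a compact set.

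McKay [M1, Theorems 1 and 2] proved that a system with Cauchy–Riemann tableau becomes $\partial w/\partial\bar z=0$ in suitable local coordinates in each of two cases:

- $n\ge2$ and $q\ge2$;
- $n\ge 2$ and the system is proper.

**The previous proof.** McKay's is the only proof I know of. It builds a $G$-structure on the total space of the system, reduces it, and computes its torsion. For $q=1$ it goes on to use intersection theory on the fibres, a classification of great circle fibrations of spheres, and either Merkulov's deformation theory of Legendre submanifolds [Me] or a curvature and Chern class argument.

The 2016 revision of [M2] claims that classification only for "nondegenerate" fibrations. Its cohomological consequences, which hold in general, appear to be enough for [M1]. The proof below uses neither.

**What is new.** We separate the construction of an almost complex structure from its integrability. The construction takes place inside one fixed vector space, and needs no $G$-structure, deformation theory or characteristic class.

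- For $q\ge2$ it consists of two applications of $d^2=0$.
- For $q=1$ one application produces a complex cone $C$ which is a graph over the real subspace. The equation $z+\bar w=2x$, with $z,w\in C$ and $x$ real, has exactly one solution. So $C\times\bar C$ has degree one, and $C$ is linear.

Integrability then follows from the antilinearity of the Nijenhuis tensor.

The argument also gives two statements not made in [M1]. The almost complex structure exists even when the system has torsion. It also exists for proper systems with $n=1$ and $q\ge2$.

**Credit.** Lemma 2 is a small instance of Cartan's absorption of torsion, the method of [M1]. The covering argument in Proposition 4 is from [M1, §7.3], and the cone is akin to the "Sato map" of [M2]. Lemma 3 is a special case of Prill's theorem [P] that a complex cone which is a topological manifold is linear; we prove it directly. Kruglikov [K] showed that an abundance of jets of pseudoholomorphic submanifolds forces integrability. Our last step is of that kind, and is also proved directly.

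**Results used.** Besides calculus and covering spaces, we use three classical theorems.

- *Chow* [GH, Ch. 1, §3]. A compact complex submanifold of $\mathbb{CP}^N$ is algebraic.
- *Bézout* [H, Lecture 18]. If a projective algebraic set $Z$ of pure dimension meets a linear subspace of complementary dimension only at smooth points, and transversally, then the number of intersection points is $\deg Z$. If $\deg Z=1$, then $Z$ is linear.
- *Newlander–Nirenberg*, with the regularity of [NW]. A $C^2$ almost complex structure whose Nijenhuis tensor vanishes has local holomorphic coordinates.

## 2. Statement

Let $M$ be a smooth manifold of dimension $2(n+q)$, with $n,q\ge1$. A *system* is a $C^4$ immersion $e\mapsto P_e$ of a manifold $E$ into the bundle of real $2n$-planes in $TM$, such that the projection $\pi:E\to M$ is a surjective submersion. Systems of oriented planes are included by forgetting the orientation. Write $E_m=\pi^{-1}(m)$.

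A vector $u\in T_eE_m$ defines a linear map

$$A_u:P_e\to T_mM/P_e,\qquad A_uv=\partial_uv \bmod P_e,$$

where $v$ is extended to a function $e'\mapsto v(e')\in P_{e'}$ on $E_m$. The map $u\mapsto A_u$ is injective because $E$ is immersed. Its image $\mathcal T_e$ is the *tableau*.

A *contact form* is a local 1-form on $E$ whose value at each $e$ is the pullback of a covector vanishing on $P_e$. We consider two conditions, each imposed at every $e\in E$.

**(T)** There are complex structures on $P_e$ and $T_mM/P_e$ for which $\mathcal T_e$ is the space of all complex linear maps.

**(I)** The torsion vanishes. That is, there is a subspace $H\subset T_eE$, projecting isomorphically onto $P_e$, on which $d\eta$ vanishes for every contact form $\eta$.

In [M1], "Cauchy–Riemann tableau" means that at each point

$$d\eta^j\equiv-\sum_\mu\eta^j_\mu\wedge\eta^\mu \quad\text{modulo contact forms}, \tag{2}$$

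for some complex coframe $\eta^j,\eta^\mu,\eta^j_\mu$ of $E$ in which the $\eta^j$ are contact forms and the $\eta^\mu$ vanish on the fibres. This gives (T), since $A_u$ has matrix $\eta^j_\mu(u)$. It gives (I) with $H=\{\eta^j=\eta^j_\mu=0\}$.

McKay's other formulation is that $F$ and $dF$ can be made to vanish at any given point by a change of coordinates. This gives (2) at once: put $p=\partial w/\partial z$ and use the coframe $dw-p\,dz-F\,d\bar z,\ dz,\ dp$.

**Theorem.** *Let $E$ be a system with connected fibres which satisfies (T). Suppose that either*

*(a) $n\ge 2$ and $q\ge2$, or*

*(b) the fibres are compact and $(n,q)\ne(1,1)$.*

*Then the following hold.*

1. *Near each point of $M$ there is a $C^2$ almost complex structure $J$, unique up to sign, for which all the planes $P_e$ are complex. The map $e\mapsto P_e$ is a local diffeomorphism into the bundle of $J$-complex $n$-planes, and a diffeomorphism onto it if the fibres are compact. If the complex structures in (T) are chosen continuously on all of $E$, then exactly one $J$ induces them, and it is defined on all of $M$.*
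2. *If $n\ge2$ and (I) holds, then $J$ is integrable. In holomorphic coordinates the system is therefore the Cauchy–Riemann system.*

This contains both of McKay's theorems. For the first, shrink $E$ around any given point so that its fibres are connected. For the second, connectedness is part of his precise statement [M1, §7.3]. If a compact fibre is disconnected, each component has a neighbourhood in $E$ which is a fibre bundle with compact connected fibres, and the theorem applies to each separately.

## 3. The candidate for the complex linear covectors

Assume (T) from now on.

**Lemma 1.** *The pair of complex structures in (T) is unique up to a common sign. Locally on $E$ it can be chosen of class $C^3$.*

*Proof.* Consider the pairs $(a,b)$ of real endomorphisms of $P_e$ and $T_mM/P_e$ such that $bA=Aa$ for all $A\in\mathcal T_e$. For any complex linear endomorphism $B$ of $T_mM/P_e$ we have $bBA=BAa=BbA$. So $b$ commutes with every such $B$, and is a complex scalar. Then $a$ is the same scalar.

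These pairs thus form an algebra isomorphic to $\mathbb C$, determined by $\mathcal T_e$ alone. The pair in (T) is one of its two square roots of $-1$. The algebra has constant dimension and is defined by linear equations with $C^3$ coefficients, so these roots are locally $C^3$. ∎

Let $\tilde E\to E$ be the double cover formed by the two choices. Fix $m\in M$ and a connected component $X$ of the fibre $\tilde E_m$. Put

$$V=T_mM,\qquad V^*_{\mathbb C}=\operatorname{Hom}_{\mathbb R}(V,\mathbb C).$$

For $x\in X$, let $\Lambda_x\subset V^*_{\mathbb C}$ consist of the covectors which vanish on $P_x$ and are complex linear on $V/P_x$. Let $W_x\subset V^*_{\mathbb C}$ be the complex span of the values and first derivatives at $x$ of the local sections of $\Lambda$.

Locally on $X$, choose a $C^3$ frame $\theta^1,\dots,\theta^q$ of $\Lambda$. Choose also $C^3$ functions $\phi^1,\dots,\phi^n$ with values in $V^*_{\mathbb C}$ whose restrictions to $P_x$ are complex linear coordinates. Write $\theta$ and $\phi$ as columns. The entries of $\theta,\bar\theta,\phi,\bar\phi$ form a basis of $V^*_{\mathbb C}$.

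In Sections 3 and 4, $\theta$ and $\phi$ are treated as *functions on $X$ with values in a fixed vector space*, and $d$ is the exterior derivative on $X$.

Differentiating $\theta(v)=0$, where $v(x)\in P_x$, gives $(\partial_u\theta)|_{P_x}=-\theta\circ A_u$. This is complex linear by (T). So $d\theta$ has no $\bar\phi$ term:

$$d\theta=\alpha\,\theta+\beta\,\bar\theta+\omega\,\phi. \tag{3}$$

Here $\alpha,\beta,\omega$ are matrices of $C^2$ one-forms, and $-\omega(u)$ is the matrix of $A_u$. By (T), the map $\omega:T_xX\to\mathbb C^{q\times n}$ is a real linear isomorphism. Hence the forms $\omega^j_\mu,\bar\omega^j_\mu$ are a basis of the complex-valued 1-forms on $X$.

**Lemma 2.** *If $n\ge2$, then after adding to the $\phi^\mu$ suitable $C^2$ combinations of the $\bar\theta^j$ we have*

$$d\theta=\alpha\,\theta+\omega\,\phi. \tag{4}$$

*Consequently $W_x$ has basis $\theta,\phi$, and $V^*_{\mathbb C}=W_x\oplus\overline{W_x}$.*

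*Proof.* Let $\gamma$ be the matrix of coefficients of $\bar\phi$ in $d\phi$. Apply $d$ to (3) and take the coefficient of $\bar\phi^\nu$:

$$\sum_k\beta^j_k\wedge\bar\omega^k_\nu+\sum_\mu\omega^j_\mu\wedge\gamma^\mu_\nu=0.$$

Let $u_l$ be the complex vector field dual to $\bar\omega^l_1$ in the basis above. Contraction with $u_l$ gives

$$\delta_{\nu1}\,\beta^j_l=\sum_k\beta^j_k(u_l)\,\bar\omega^k_\nu-\sum_\mu\gamma^\mu_\nu(u_l)\,\omega^j_\mu .$$

Taking $\nu=2$ shows that $\beta^j_k(u_l)=0$. Taking $\nu=1$ then shows that $\beta=\omega b$, where $b^\mu_l=-\gamma^\mu_1(u_l)$.

Replacing $\phi$ by $\phi+b\bar\theta$ turns (3) into (4), and does not change $\phi|_{P_x}$. The last assertion follows because $\omega(u)$ ranges over all $q\times n$ matrices. ∎

## 4. The candidate is constant along the fibre

**Lemma 3.** *Let $C\subset\mathbb C^{2r}$ be closed and invariant under complex scalars. Suppose that $C\setminus0$ is a complex submanifold and that $\operatorname{Re}:C\setminus0\to\mathbb R^{2r}\setminus0$ is a diffeomorphism. Then $C$ is a linear subspace.*

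*Proof.* By Chow's theorem, applied to its projectivization, $C$ is an algebraic cone of pure dimension $r$. So $Z=C\times\bar C\subset\mathbb C^{4r}$ is an algebraic cone of pure dimension $2r$. For $x\in\mathbb R^{2r}$, intersect $Z$ with the affine space of complementary dimension

$$L_x=\{(a,b)\in\mathbb C^{2r}\times\mathbb C^{2r}:a+b=2x\}.$$

Since $iC=C$, the map $\operatorname{Im}$, like $\operatorname{Re}$, is injective on $C$. If $z,w\in C$ and $z+\bar w=2x$, then $\operatorname{Im}z=\operatorname{Im}w$. Hence $z=w$ and $\operatorname{Re}z=x$. Thus $Z\cap L_x$ is a single point $(z,\bar z)$. In particular, $Z\cap L_0=\{0\}$.

Now fix $x\neq0$. Since $Z\cap L_0=\{0\}$, the closures of $Z$ and $L_x$ in $\mathbb{CP}^{4r}$ do not meet at infinity.

Their one common point $(z,\bar z)$ is a smooth point of $Z$. The space $T=T_zC$ contains no nonzero imaginary vector, so the conjugation-invariant subspace $T\cap\bar T$ is zero. Therefore $(T\times\bar T)\cap L_0=0$, and the intersection is transverse.

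By Bézout's theorem $Z$ has degree one. So $Z$ is linear, and hence so is $C$. ∎

**Proposition 4.** *Let $n\ge2$. If $q\ge2$, or if $X$ is compact, then $W_x$ does not depend on $x\in X$.*

*Proof. The case $q\ge2$.* Let $\rho^\mu$ be $d\phi^\mu$ taken modulo $W$. Apply $d$ to (4) and reduce modulo $W$:

$$\sum_\mu\omega^j_\mu\wedge\rho^\mu=0\qquad\text{for each }j.$$

Contraction with the vector dual to $\omega^j_\mu$ shows that $\rho^\mu$ is a combination of $\omega^j_1,\dots,\omega^j_n$. This holds for both $j=1$ and $j=2$, so $\rho^\mu=0$. Thus $d\theta$ and $d\phi$ take values in $W$, and $W$ is constant.

*The case $q=1$, with $X$ compact.* Let $Y$ be the complex line bundle $\Lambda$ with its zero section removed. Let $f:Y\to V^*_{\mathbb C}$ be the tautological map. Locally $f(x,t)=t\,\theta(x)$ with $t\in\mathbb C\setminus0$, and (4) gives

$$df=(dt+t\alpha)\,\theta+t\,\omega\,\phi .$$

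So $df$ maps $T_{(x,t)}Y$ isomorphically onto $W_x$.

Since $V^*_{\mathbb C}=W_x\oplus\overline{W_x}$, the map $\operatorname{Re}:W_x\to V^*$ is an isomorphism. Hence $\operatorname{Re}f:Y\to V^*\setminus0$ is a local diffeomorphism. It commutes with positive scalars, so it induces a local diffeomorphism from the compact connected manifold $Y/\mathbb R_{>0}$ to $S^{2n+1}$. This is a covering of a simply connected space, and so it is bijective. Therefore $\operatorname{Re}f$ is a diffeomorphism.

It follows that $f(Y)$ is the graph of a positively homogeneous $C^1$ map defined on $V^*\setminus0$. Its tangent spaces are the complex subspaces $W_x$, so it is a complex submanifold. (Locally it is the graph, over one of its tangent spaces, of a map with complex linear derivative.)

Lemma 3 now shows that $C=f(Y)\cup\{0\}$ is a linear subspace. All its tangent spaces $W_x$ equal $C$. ∎

## 5. Proof of the theorem

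### Part 1

Suppose first that $n\ge2$.

*Existence on one tangent space.* By Proposition 4, $W$ is constant on $X$. Since $V^*_{\mathbb C}=W\oplus\overline W$, it is the space of complex linear covectors of a complex structure $J$ on $V$. Each plane $P_x=\{\theta=0\}$ is $J$-complex. The structure $J$ induces the chosen structures on $P_x$ and $V/P_x$, because $\phi$ and $\theta$ are $J$-linear. As $E_m$ is connected, $X$ maps onto $E_m$. So every plane of $E_m$ is $J$-complex.

*Uniqueness.* Suppose that $J'$ makes every $P_x$ complex. Then every $A_u$ is $J'$-linear. By the proof of Lemma 1 and the connectedness of $X$, after a possible change of sign $J'$ induces the chosen structures throughout $X$. The sections of $\Lambda$ are then $J'$-linear, and so are their derivatives. Hence $W$ is the space of $J'$-linear covectors, and $J'=J$.

*Dependence on $m$.* By Lemma 1, the frame $\theta$ can be chosen $C^3$ locally on $\tilde E$. The space $W$ has constant dimension and is spanned by $\theta$ and its derivatives along the fibres. So $W$ is $C^2$ on $\tilde E$. Evaluating it along a local section of $\tilde E\to M$ gives a $C^2$ almost complex structure $J$. A continuous choice of structures in (T) is a section of $\tilde E\to E$, and it fixes the sign of $J$ over all of $M$.

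*The image of $E$.* The manifold $E$ immerses into the bundle of $J$-complex $n$-planes. Both have dimension $2(n+q)+2nq$, so the immersion is a local diffeomorphism. If $E_m$ is compact, it is a connected covering of the simply connected complex Grassmannian, and so maps onto it bijectively.

*The case $n=1$.* So far we have used only that $TM$ is a vector bundle. Apply the same argument to the annihilators $P_e^\perp\subset T^*M$. Their tableau consists of the negative transposes of the maps $A_u$, so (T) holds with $n$ and $q$ exchanged. The transpose of the resulting structure on $T^*M$ is the required $J$.

### Part 2

The Nijenhuis tensor

$$N(u,v)=[Ju,Jv]-J[Ju,v]-J[u,Jv]-[u,v]$$

is $J$-antilinear in each argument.

Fix $e\in E_m$, and take $H$ as in (I). Choose a local section $s$ of $\pi$ with $s(m)=e$ and $ds(P_e)=H$. The plane field $D_{m'}=P_{s(m')}$ is $J$-invariant. It is the common kernel of the forms $s^*\eta$, where $\eta$ runs over the contact forms. For sections $u,v$ of $D$, condition (I) gives, at $m$,

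$$(s^*\eta)([u,v])=-d\eta\big(ds(u),ds(v)\big)=0 .$$

So $[u,v]_m\in P_e$. Applying this to each term of $N$ shows that $N(P_e,P_e)\subset P_e$.

The planes $P_e$ with $e\in E_m$ fill an open subset of the complex Grassmannian of $T_mM$. Since $n\geq 2$, it follows that

$$N(v_1,v_2)\wedge v_1\wedge\dots\wedge v_n=0\quad\text{in }\textstyle\bigwedge^{n+1}_{\mathbb C}T_mM$$

for $(v_1,\dots,v_n)$ in a nonempty open set.

The left side is a polynomial in the complex coordinates of the $v_\mu$ and their conjugates, so all its coefficients vanish. The factor $N(v_1,v_2)$ involves only the conjugates, and the other factors involve only the coordinates. Therefore

$$N(u_1,u_2)\wedge v_1\wedge\dots\wedge v_n=0\qquad\text{for all }u_1,u_2,v_1,\dots,v_n\in T_mM .$$

Since $\dim_{\mathbb C}T_mM>n$, this forces $N=0$. The Newlander–Nirenberg theorem provides holomorphic coordinates $(z,w)$. In these coordinates, a graph has complex tangent planes exactly when $\partial w/\partial\bar z=0$. ∎

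## 6. Two remarks

**Compactness is needed when $q=1$.** This is the "microlocal existence" found in [M1]. An explicit example, for any $n\ge 2$, is

$$\frac{\partial w}{\partial\bar z^1}=\Big(\frac{\partial w}{\partial z^1}\Big)^2,\qquad \frac{\partial w}{\partial\bar z^\mu}=0\quad(\mu\ge2),\qquad \Big|\frac{\partial w}{\partial z^1}\Big|<\frac12 .$$

The contact form $\eta=dw-\sum p_\mu\,dz^\mu-p_1^2\,d\bar z^1$ satisfies

$$d\eta=-dp_1\wedge(dz^1+2p_1\,d\bar z^1)-\sum_{\mu\ge2}dp_\mu\wedge dz^\mu,$$

which is (2). Here $W$ contains $dz^1+2p_1\,d\bar z^1$. If $W$ were constant on an open subset of a fibre, it would contain both $dz^1$ and $d\bar z^1$, contrary to $W\cap\overline W=0$. By the uniqueness argument in Section 5, the system does not come from any almost complex structure, even locally on $E$.

**The sign of $J$ can be globally obstructed.** The system of complex hyperplanes tangent to $\mathbb{CP}^3$ descends to the quotient by the free antiholomorphic involution

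$$[z_0:z_1:z_2:z_3]\mapsto[-\bar z_1:\bar z_0:-\bar z_3:\bar z_2].$$

The quotient is not orientable, so it has no almost complex structure. A global $J$ therefore requires the continuous choice in part 1 of the theorem. That choice is implicit in the complex frame bundle of [M1].
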